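\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Minimal Laminations with Prescribed Singularities from a Single Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffman--White and Kleene proved that every compact subset $M$ of a line segment is the curvature blowup set of a sequence of embedded minimal disks, whose limit spirals between horizontal planes across each gap of $M$. We give a short and elementary proof. The Weierstrass data come from one explicit integral, and the only property of $M$ that enters the estimates is that its distance function is Lipschitz.
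\end{abstract}

\maketitle

\section{Introduction}

Consider embedded minimal disks $\Sigma_k$ with boundaries on spheres $\partial B_{R_k}(0)\subset\R^3$, and suppose that their curvatures blow up at the origin. If $R_k\to\infty$, then by a theorem of Colding and Minicozzi \cite{CM1} the subsequential limits are foliations by parallel planes. For bounded radii the same authors found a limit lamination with one non-removable singularity \cite{CM2}. Dean \cite{D} then obtained blowup on a finite subset of a line, and Khan \cite{Kh} on a segment. Arbitrary compact subsets of a segment were reached by Hoffman and White \cite{HW1} with variational methods, and by Kleene \cite{K1} with the Weierstrass representation. Kleene later gave a construction by perturbing the helicoid \cite{K2}. Our purpose is to give a simpler proof of this result, in the form stated in \cite{K1}.

\begin{theorem}\label{main}
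Let $C=\{x_1^2+x_2^2\le1,\ |x_3|\le1/2\}$, and let $M$ be a compact subset of its axis. There are properly embedded minimal disks $\Sigma_k\subset C$, each containing the axis of $C$ and having $\partial\Sigma_k\subset\partial C$, with the following properties.
\begin{enumerate}
\item[(A)] $|A_{\Sigma_k}|^2(p)\to\infty$ at every $p\in M$.
\item[(B)] $\sup_k\sup_{\Sigma_k\setminus M_\delta}|A_{\Sigma_k}|^2<\infty$ for every $\delta>0$, where $M_\delta=\bigcup_{p\in M}B_\delta(p)$.
\item[(C)] The complement of the $x_3$-axis in $\Sigma_k$ consists of two multi-valued graphs.
\item[(D)] If $I=(t_1,t_2)$ is a component of the complement of $M$ in the $x_3$-axis, then $\Sigma_k\cap\{t_1<x_3<t_2\}$ converges smoothly to an embedded minimal disk $\Sigma_I$, and $\overline{\Sigma_I}\setminus\Sigma_I=C\cap\{x_3=t_1\text{ or }t_2\}$. The complement of the axis in $\Sigma_I$ consists of two $\infty$-valued graphs. Each spirals down to $\{x_3=t_1\}$ and up to $\{x_3=t_2\}$.
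\end{enumerate}
\end{theorem}

In (D) it is understood that $I$ meets $C$. An unbounded $I$ is cut off by $C$, and the spiraling then refers to its finite endpoint. We will in fact work in the infinite cylinder, where $M$ may be any closed subset of the axis, as in \cite{HW1}. The limit lamination and its singularities are described in Corollary \ref{lam}.

The proof in \cite{K1} places poles over a hierarchy of nets in $M$, weights them by generation, and controls the width of the surfaces by induction over the generations. The proof in \cite{HW1} uses least-area disks, Rad\'o's theorem, Osserman's curvature estimate and Bers's removable singularity theorem. The one in \cite{K2} requires a weighted linear theory for the stability operator of the helicoid. Here we spread poles \emph{uniformly along the whole line}, and let their \emph{distance from the line} record the set $M$. Beyond calculus and the Gauss equation, Theorem \ref{main} then needs only the Schwarz lemma, dominated convergence and Montel's theorem.

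Several ingredients are borrowed. The form of the Weierstrass data, and the method of proving embeddedness one horizontal slice at a time, are from \cite{CM2}. Sums of translates of the kernel $(z^2+a^2)^{-2}$ are used in \cite{Kh,K1}. Prescribing a scale function along the axis is the point of view of \cite{K2}, and treating the polar angle as a function on the surface is that of \cite{HW1,HW2}. Our integral is a holomorphic variant of the regularized distance of \cite[Chapter VI]{S}; regularized distances defined by integrals appear in \cite{DFM}.

We write $\R^3=\C\times\R$, let $\D\subset\C$ be the closed unit disk, and regard $M$ as a subset of $\R$. The second fundamental form is denoted by $A$. A \emph{multi-valued graph} is a graph $x_3=w(r,\theta)$ over a region of the universal cover $\{0<r\le1,\ \theta\in\R\}$ of $\D\setminus\{0\}$.

\section{The Weierstrass representation}

Let $J$ be an open interval, let $Y>0$ be continuous on $J$, and put
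\[
\Omega=\{z=x+iy:\ x\in J,\ |y|<Y(x)\}.
\]
Let $h=u+iv$ be holomorphic on $\Omega$ and real on $J$, so that $u$ is even and $v$ is odd in $y$. Define $F:\Omega\to\C\times\R$ by
\begin{equation}\label{F}
F(x,y)=(f(x,y),x),\qquad f(x,y)=\int_0^y e^{iu(x,s)}\cosh v(x,s)\,ds .
\end{equation}
Up to a rotation, this is the Weierstrass immersion with Gauss map $e^{ih}$ and height differential $dz$. The facts we need can be checked directly. The Cauchy--Riemann equations give $\partial_x(e^{iu}\cosh v)=\partial_y(ie^{iu}\sinh v)$, and so
\begin{equation}\label{dF}
f_x=ie^{iu}\sinh v,\qquad f_y=e^{iu}\cosh v .
\end{equation}
They also give $f_{xx}+f_{yy}=0$. Thus $F$ is harmonic and induces the metric $\cosh^2v\,|dz|^2$, so it is a minimal immersion. Its Gauss curvature is $K=-\Delta(\log\cosh v)/\cosh^2v=-|h'|^2/\cosh^4v$. Since $|A|^2=-2K$,
\begin{equation}\label{A}
|A|=\frac{\sqrt2\,|h'|}{\cosh^2v}.
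\end{equation}
When $h'$ is a positive constant, $F$ is a helicoid that turns at the rate $h'$.

\section{An outline of the proof}

Let $\rho:\R\to[0,1]$ be any $1$-Lipschitz function, and let $J$ be a component of $\{\rho>0\}$. In Section \ref{defs} we attach to $(\rho,J)$ a domain $\Omega$ and a function $h$, and hence a surface
\[
S=F(\Omega)\cap(\D\times J).
\]
The next lemma says that $S$ resembles a helicoid whose rate of turning at height $t$ is comparable to $\rho(t)^{-3}$.

\begin{lemma}\label{key}
There is a constant $c>0$, independent of $\rho$ and $J$, for which the following hold.
\begin{enumerate}
\item[(a)] $c\rho^{-3}\le h'\le c^{-1}\rho^{-3}$ on $J$.
\item[(b)] There is a smooth real function $\Theta(r,t)$ on $[-1,1]\times J$ such that
\[
(r,t)\mapsto\big(re^{i\Theta(r,t)},t\big)
\]
is a proper minimal embedding into $\D\times J$ with image $S$.
\item[(c)] Off the axis, $S$ consists of two graphs $x_3=w(r,\theta)$ and $x_3=w(r,\theta-\pi)$, defined for all $0<r\le1$ and $\theta\in\R$. They satisfy $w_\theta>0$ and $|h(w(r,\theta))-\theta|\le1/2$.
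\item[(d)] At the point of $S$ with parameters $(r,t)$ we have $|A|\le3\min\{h'(t),1/|r|\}$. If $r=0$, then $|A|=\sqrt2\,h'(t)$.
\end{enumerate}
\end{lemma}

The disks $\Sigma_k$ will come from applying the lemma to $\dist(\cdot,M)$, truncated above at $1$ and below at $1/k$. Their limits $\Sigma_I$ will come from the same lemma without the lower truncation.

\section{Definitions}\label{defs}

Given $\rho$ and $J$ as above, set
\begin{equation}\label{q}
q(z)=\int_{-\infty}^{\infty}\frac{ds}{\big((z-s)^2+\rho(s)^2\big)^2}.
\end{equation}
Fix the constants $b=4000$ and $N=50b^2$. We take $\Omega$ to be the domain with
\[
Y(x)=N^{-3}\rho(x)^2,\qquad x\in J,
\]
and $h$ to be any primitive of $N^5q$ on $\Omega$ that is real on $J$. Such a primitive exists, because $\Omega$ is simply connected, $q$ is real on $J$, and $q$ is holomorphic on $\Omega$ by Lemma \ref{qlem} below.

\section{Preliminary results}

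\begin{lemma}\label{qlem}
For $x\in J$, the function $q$ is holomorphic on the disk $|z-x|<\rho(x)/4$, and on that disk
\[
\frac1{b\rho(x)^3}\le q(x)\le\frac b{\rho(x)^3},\qquad |q(z)-q(x)|\le\frac{b\,|z-x|}{\rho(x)^4}.
\]
\end{lemma}

\begin{proof}
Put $\zeta=s+i\rho(s)$, so that the denominator in \eqref{q} is $(z-\zeta)^2(z-\bar\zeta)^2$. Put also $\ell=|x-s-i\rho(x)|$. The numbers $|x-\zeta|$ and $\ell$ differ by at most $|\rho(s)-\rho(x)|\le|x-s|$, and each is at least $|x-s|$. Hence
\[
\ell/2\le|x-\zeta|=|x-\bar\zeta|\le2\ell .
\]
In particular, at $z=x$ the integrand is at least $\ell^{-4}/16$. On the disk we have $|z-x|<\ell/4$, so $|z-\zeta|$ and $|z-\bar\zeta|$ are at least $\ell/4$, and
\begin{equation}\label{dom}
\big|(z-s)^2+\rho(s)^2\big|^{-2}\le256\,\ell^{-4}=\frac{256}{\big((x-s)^2+\rho(x)^2\big)^2}.
\end{equation}
Now $\int\ell^{-4}\,ds=\frac\pi2\rho(x)^{-3}$. Therefore $q$ is holomorphic on the disk, $|q|\le128\pi\rho(x)^{-3}$ there, and $q(x)\ge\frac\pi{32}\rho(x)^{-3}$. The Schwarz lemma, applied to $q-q(x)$, gives $|q(z)-q(x)|\le1024\pi\rho(x)^{-4}|z-x|$.
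\end{proof}

\begin{corollary}\label{hcor}
Let $x+iy\in\Omega$, and write $\lambda=h'(x)$ and $Y=Y(x)$. Then at $x+iy$,
\[
v_y\ge\lambda/2,\qquad |h'|\le3\lambda/2,\qquad |u-h(x)|\le1/2 .
\]
Moreover, $\lambda^2Y^3\ge50$.
\end{corollary}

\begin{proof}
Write $\rho=\rho(x)\le1$. Lemma \ref{qlem} gives $\lambda\ge N^5/(b\rho^3)$, whence $\lambda^2Y^3\ge N/b^2=50$. It also gives
\[
|h'(x+iy)-\lambda|\le bN^5\rho^{-4}Y=bN^2\rho^{-2}\le\lambda/2 .
\]
Since $h'=v_y-iu_y$ and $\lambda$ is real, the first two bounds follow, and $|u_y|\le bN^2\rho^{-2}$. Integrating in $y$ gives $|u-h(x)|\le bN^2\rho^{-2}Y=b/N\le1/2$.
\end{proof}

\section{Proof of Lemma \ref{key}}

Part (a) is contained in Lemma \ref{qlem}, with $c=1/(bN^5)$.

For (b), we write $f$ in polar form. The function
\begin{equation}\label{avg}
\frac{f(x,y)}y=\int_0^1\big(e^{iu}\cosh v\big)(x,\tau y)\,d\tau
\end{equation}
is smooth on $\Omega$ and even in $y$. By Corollary \ref{hcor}, it is an average of nonzero vectors whose arguments lie within $1/2$ of $h(x)$. So it is itself such a vector, and
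\[
f=Re^{i\vartheta},\qquad R=y\,|f/y|,\qquad|\vartheta-h(x)|\le1/2,
\]
where $R$ and $\vartheta$ are smooth, $R$ is odd in $y$, and $\vartheta$ is even in $y$. By \eqref{dF}, $R_y=\Re(e^{-i\vartheta}f_y)=\cos(u-\vartheta)\cosh v$. As $|u-\vartheta|\le1$ and $\cos1>1/2$, we obtain
\begin{equation}\label{Ry}
\tfrac12\cosh v\le R_y\le\cosh v .
\end{equation}
For $y\ge0$ we have $\cosh v\ge v^2/2\ge\lambda^2y^2/8$ and $\cosh v\le\frac2\lambda\,\partial_y\sinh v$, by Corollary \ref{hcor}. Integrating \eqref{Ry} therefore gives
\begin{equation}\label{R}
\frac{50}{48}\Big(\frac yY\Big)^3\le\frac{\lambda^2y^3}{48}\le R\le\frac2\lambda\sinh v\qquad(0\le y<Y).
\end{equation}
Thus, along each vertical segment of $\Omega$, the function $R$ has positive derivative and runs from below $-1$ to above $1$. It follows that $(x,y)\mapsto(R,x)$ is a diffeomorphism of $\Omega$ onto an open set containing $[-1,1]\times J$. Define $\Theta$ by $\Theta(R,x)=\vartheta(x,y)$. In the coordinates $(r,t)=(R,x)$, the immersion $F$ becomes the map in (b). This map is injective because $\Theta$ is even in $r$, and it is proper because it preserves $t$. This proves (b).

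For (c), compute $\Im(\overline{f_y}f_x)$ first from $f=Re^{i\Theta(R,x)}$ and then from \eqref{dF}. The result is
\[
RR_y\,\Theta_t=\sinh v\cosh v ,
\]
so $\Theta_t>0$ for $r>0$. Next, $h$ maps $J$ onto $\R$. Indeed, $h'\ge c$ by (a), and if $t_0$ is a finite endpoint of $J$, then $\rho(t_0)=0$ and so $h'(t)\ge c|t-t_0|^{-3}$. Since $|\Theta(r,t)-h(t)|\le1/2$, the map $\Theta(r,\cdot):J\to\R$ is an increasing diffeomorphism for each $r\in(0,1]$. Let $w(r,\cdot)$ be its inverse. The half $r>0$ of $S$ is the graph of $w$, and the half $r<0$ is its rotation by $\pi$. This proves (c).

Finally, the upper bound in \eqref{R} gives
\[
\cosh^2v\ge1+\lambda^2r^2/4\ge\max\{1,\lambda|r|\}.
\]
Together with $|h'|\le3\lambda/2$ and \eqref{A}, this proves the inequality in (d). The equality is \eqref{A} at $y=0$. \qed

\section{Proof of Theorem \ref{main} (A), (B) and (C)}

Define the $1$-Lipschitz functions
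\[
\rho_\infty=\min\{1,\dist(\cdot,M)\},\qquad\rho_k=\max\{\rho_\infty,1/k\},\quad k\ge1 .
\]
Let $S_k$ be the surface attached to $(\rho_k,\R)$, and mark all associated objects with the subscript $k$. Put $\Sigma_k=S_k\cap C$. By Lemma \ref{key}(b), $\Sigma_k$ is the embedded image of the rectangle $[-1,1]\times[-\frac12,\frac12]$. It contains the axis of $C$, and it meets $\partial C$ exactly along its boundary.

At $p\in M$ we have $\rho_k(p)=1/k$, so Lemma \ref{key}(a) and (d) give $|A_{\Sigma_k}|(p)\ge ck^3$. This is (A).

A point of $\Sigma_k\setminus M_\delta$ has $|r|\ge\delta/2$ or $\dist(t,M)\ge\delta/2$. By the same two parts of the lemma, $|A|\le6/\delta$ in the first case, and $|A|\le3c^{-1}\max\{1,8\delta^{-3}\}$ in the second. This is (B).

For (C), restrict the two graphs in Lemma \ref{key}(c) to the regions where $|x_3|\le1/2$. All three properties persist when we pass to a subsequence.

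\section{Proof of Theorem \ref{main} (D) and the structure of the limit lamination}

Let $I$ be a component of $\R\setminus M=\{\rho_\infty>0\}$. We mark the objects attached to $(\rho_\infty,I)$ with the subscript $I$. The additive real constant in $h_I$ is still free.

\begin{lemma}\label{conv}
There are a subsequence and a choice of these constants such that, for every $I$, we have $e^{i\Theta_k}\to e^{i\Theta_I}$ smoothly on compact subsets of $[-1,1]\times I$.
\end{lemma}

\begin{proof}
Since $\rho_k\ge\rho_\infty$, we have $\Omega_I\subset\Omega_k$. For the same reason, \eqref{dom} bounds the integrands of all the $q_k$ by one integrable function on the disk $|z-x|<\rho_\infty(x)/4$, for each $x\in I$. By dominated convergence and Montel's theorem, $h_k'\to h_I'$ smoothly on compact subsets of $\Omega_I$.

Choose a point $t_I$ in each of the countably many intervals $I$. Pass to a diagonal subsequence along which every $e^{ih_k(t_I)}$ converges, and normalize $h_I$ so that the limit is $e^{ih_I(t_I)}$. Then $e^{iu_k}\to e^{iu_I}$ and $v_k\to v_I$ smoothly on compact subsets of $\Omega_I$. By \eqref{avg}, so do $R_k\to R_I$ and $e^{i\vartheta_k}\to e^{i\vartheta_I}$. The diffeomorphisms $(R_k,x)$ thus converge to the diffeomorphism $(R_I,x)$. By the inverse function theorem, their inverses converge smoothly on compact subsets of its image, and this image contains $[-1,1]\times I$.
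\end{proof}

From now on we keep only this subsequence. Let $I=(t_1,t_2)$. By Lemma \ref{key}(b) and Lemma \ref{conv}, the whole of $S_k\cap(\D\times I)$ converges smoothly to the embedded minimal disk $S_I$. By Lemma \ref{key}(c), the complement of the axis in $S_I$ consists of two $\infty$-valued graphs, with
\[
h_I^{-1}(\theta-\tfrac12)\le w_I(r,\theta)\le h_I^{-1}(\theta+\tfrac12).
\]
Since $h_I$ is an increasing bijection from $I$ to $\R$, the height $w_I(r,\theta)$ decreases to $t_1$ as $\theta\to-\infty$ and increases to $t_2$ as $\theta\to+\infty$, uniformly in $r$. This is the asserted spiraling. Letting $n\to\pm\infty$ in $w_I(r,\theta+2\pi n)$ shows that $\overline{S_I}$ contains $\D\times\{t_j\}$ for each finite endpoint $t_j$. It contains nothing else outside $S_I$, because $S_I$ is closed in $\D\times I$. Taking $\Sigma_I=S_I\cap C$ proves (D) and completes the proof of Theorem \ref{main}. \qed

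\medskip

We end by identifying the full limit. Here we use one more standard fact: uniformly convergent solutions of the minimal surface equation converge smoothly in the interior \cite[Chapter 16]{GT}.

\begin{corollary}\label{lam}
In the open cylinder with $M$ removed, the $S_k$ converge to a lamination. Its leaves are the $S_I$ and the punctured horizontal disks centered at the points of $M$. It extends across the interior points of $M\subset\R$, but across no boundary point of $M$.
\end{corollary}

\begin{proof}
At heights outside $M$ the convergence is Lemma \ref{conv}. So let $t\in M$, and let $U$ be a small disk in $\D$ away from the origin. Over $U$, the surface $S_k$ consists of the sheets $x_3=w_k(r,\theta+n\pi)$, $n\in\mathbb Z$. By Lemma \ref{key}(c), $h_k(x_3)$ varies by at most $\pi+1$ on each sheet. On the other hand, $h_k'(s)\ge c\max\{|s-t|,1/k\}^{-3}$, so
\[
h_k(t\pm\delta)-h_k(\tau_k)\to\pm\infty\qquad\text{whenever }\delta>0\text{ and }\tau_k\to t .
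\]
Hence any sequence of sheets containing points at heights $\tau_k\to t$ converges to $U\times\{t\}$ uniformly, and so smoothly. Such a sequence is obtained by choosing $n$ so that $\theta+n\pi-h_k(t)$ stays bounded. Sheets of the $S_I$ are limits of sheets of the $S_k$, so they too converge to $U\times\{t\}$ when their heights approach $t$. This gives the stated lamination.

Near an interior point of $M$ the leaves are parallel punctured disks, and the punctures can be filled in. A boundary point $p$ of $M$ is a limit of points of the horizontal leaf centered at $p$. It is also a limit of points of the axis outside $M$, where the leaves are vertical. As observed in \cite{HW1}, the tangent planes then have no limit at $p$, so the singularity is not removable.
\end{proof}

\end{document}
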